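\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,eucal}
\usepackage{hyperref}
\calclayout

\newcommand{\A}{{\mathsf A}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\E}{{\mathsf E}}
\newcommand{\N}{{\mathsf N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fR}{{\mathfrak R}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\id}{{\mathrm{id}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[The locally presentable tilting-cotilting correspondence]
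{The tilting-cotilting correspondence\\ for locally presentable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B$ be an abelian category with a projective generator and a big
$n$-cotilting object, and let $\A$ be the cotilting heart. We prove that
if $\B$ is locally $\kappa$-presentable for an uncountable regular
cardinal~$\kappa$, then so is~$\A$. Hence the tilting-cotilting
correspondence restricts to locally presentable categories, which answers
a question of Positselski and \v S\v tov\'\i\v cek. No axioms beyond ZFC
are used. When $\kappa<\aleph_\omega$, or when $\B$ is the category of
contramodules over a coalgebra, we show further that $\A$ is a Grothendieck
category and that the cotilting object is pure-injective.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The tilting-cotilting correspondence of Positselski and
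\v S\v tov\'\i\v cek \cite[Corollary~4.12]{PS} is a bijection between two
kinds of complete, cocomplete abelian categories. On one side stand the
categories $\A$ with an injective cogenerator $W$ and an $n$-tilting
object~$T$. On the other side stand the categories $\B$ with a projective
generator $T$ and an $n$-cotilting object~$W$. Corresponding categories are
the hearts of two t-structures on a common derived category.

In this generality nothing controls the size of the two categories; for
instance, both may be opposite to a category of modules. One would like
to have the same bijection among locally presentable categories. It is
shown in \cite[Corollary~9.2]{PS} that $\B$ is locally presentable if $\A$
is, and the converse is recorded there as an open question.

The known results on the converse mostly start from a category $\B$ with
exact directed colimits. Cotilting modules over a ring are pure-injective,
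by the theorems of Bazzoni \cite{Ba} for $n=1$ and of
\v S\v tov\'\i\v cek \cite{St1} for all~$n$, and their hearts are
Grothendieck categories~\cite{St2}. \v Coupek and \v S\v tov\'\i\v cek
\cite{CS} proved the same for $1$-cotilting objects in Grothendieck
categories. Results of a more general scope assume that the cotilting
object is pure-injective \cite{PS5,SaSt}, or that the t-structure is
generated by a set~\cite{Sao}. For categories with a combinatorial model,
such a set is provided by Vop\v enka's principle~\cite{CGR}. However, the
typical category $\B$ is a category of contramodules, in which neither
directed colimits nor coproducts need to be exact.

\medskip

In this paper we answer the question in ZFC, for every~$n$, and without
any increase of the cardinal. The main result is Theorem~\ref{main}:

\begin{quote}
\emph{If\/ $\B$ is locally $\kappa$-presentable for an uncountable regular
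cardinal~$\kappa$, then\/ $\A$ is locally $\kappa$-presentable. Moreover,
the cotilting class is closed under $\kappa$-directed colimits, and $W$ is
$\kappa$-pure-injective in\/~$\B$.}
\end{quote}

\noindent
Thus the correspondence restricts to a bijection between locally
presentable categories (Corollary~\ref{bijection}). The first assertion
is false for $\kappa=\aleph_0$, and its converse with the same cardinal is
false for every uncountable regular~$\kappa$ (Examples~\ref{ex-omega}
and~\ref{ex-converse}).

We then ask when $\A$ is a Grothendieck category. This turns out to depend
on $\B$ alone, and not on the cotilting object (Theorem~\ref{criterion}).
It always happens when $\B$ is locally $\aleph_m$-presentable for a
finite~$m$ (Theorem~\ref{aleph-m}). In particular, \emph{all $n$-cotilting
contramodules over a topological ring with a base of neighborhoods of zero
of cardinality less than $\aleph_\omega$ are pure-injective}. The same is
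true over any coalgebra over a field. We do not know whether it is true
over every topological ring.

Here is the plan of the proof. We call an object of $\A$ \emph{null} if,
informally, its elements are infinite sums all of whose terms are zero.
Any failure of exactness of a directed colimit in $\A$ is witnessed by a
nonzero null object (Section~\ref{null-secn}). The hypothesis on $\B$
forces $\kappa$-directed colimits of null objects to be exact
(Section~\ref{limits-secn}). This allows us to cover null objects by the
cohomology of small complexes, and so to show that they cannot be such
witnesses for $\kappa$-directed colimits (Section~\ref{main-secn}).

Several of the tools are adapted from earlier work. The counting argument
in Lemma~\ref{chain} is of the kind that goes back to Hunter \cite{Hu} and
was used in \cite{Ba,St1}. The limit operators of
Section~\ref{limits-secn} are a relative version of the limit terms
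of~\cite{PS5}, and their construction was suggested by the arguments about
ultrafilters in \cite{Ket,KP}. We also use the ghost lemma, which
originates in~\cite{Kel}.

\section{Hearts and Bar Complexes}

Throughout the paper, $\A$ and $\B$ are related by the $n$-tilting-cotilting
correspondence, with $T$ and $W$ as above. We use the following facts from
\cite[Sections~2--5]{PS}.

Coproducts are exact in $\A$, and products are exact in~$\B$. There is an
equivalence $\D(\A)\simeq\D(\B)$, and we denote this triangulated category
by~$\D$. It has two standard t-structures, with cohomology functors
$H^q_\A$ and $H^q_\B$, and
\begin{equation}\label{amplitude}
 \A\subset\D^{\ge0}(\B)\cap\D^{\le n}(\B),\qquad
 \B\subset\D^{\ge-n}(\A)\cap\D^{\le0}(\A).
\end{equation}
The intersection $\E=\A\cap\B$ is the tilting class in $\A$ and the
cotilting class in~$\B$. It contains the injective objects of $\A$ and the
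projective objects of~$\B$. It is closed under products and coproducts in
both categories, and these agree \cite[Remark~5.4]{PS}. A complex over $\E$
defines the same object of $\D$ whether it is read in $\A$ or in~$\B$
\cite[Theorem~5.5]{PS}. In $\A$, the $n$-th cosyzygy of any object belongs
to~$\E$, and every object of $\E$ is a quotient of a copower of~$T$.
Finally, the functor $H^0_\A\colon\B\to\A$ is a left adjoint.

The letters $\kappa$ and $\theta$ stand for infinite regular cardinals, and
$\omega=\aleph_0$. We write $\cP_\kappa(X)$ for the set of subsets of $X$
of cardinality less than~$\kappa$. Coordinate inclusions and projections
are denoted by $\iota_x$ and $\pi_x$, the summation morphism by
$\Sigma\colon M^{(X)}\to M$, and the diagonal by $\Delta\colon M\to M^X$.
A subobject of $M\in\A$ is determined by the morphisms $M\to W$ which
annihilate it, so the subobjects of $M$ form a set.

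Let $M=(M_i)_{i\in I}$ be a diagram over a directed poset in a cocomplete
abelian category. Its \emph{bar complex} has the terms
\[
 C_p(I,M)=\coprod\nolimits_{i_0\le\dots\le i_p}M_{i_0},\qquad p\ge0,
\]
and the usual simplicial differential. We denote the homology by
$H_p(I,M)$, so that $H_0(I,M)=\colim M$. In $\A$, a short exact sequence of
diagrams induces a long exact sequence of these homology objects.

The complex $C_\bullet(I,M)$ is the colimit of the subcomplexes
$C_\bullet(I_{\le i},M)$, \,$i\in I$. The $i$-th subcomplex is homotopy
equivalent to $M_i$, because $I_{\le i}$ has a greatest element.
Consequently, \emph{if $I$-indexed colimits are exact, then $H_p(I,M)=0$ for
$p\ge1$}. This does not require exactness of coproducts.

\section{Null Objects}\label{null-secn}

In this section we locate the obstructions to exactness of directed colimits
in~$\A$. The tilting object plays no role here.

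For $M\in\A$ and a set $X$, put
\[
 Z_\kappa(M,X)=\ker\Bigl(\eta\colon M^{(X)}\longrightarrow
 \prod\nolimits_{F\in\cP_\kappa(X)}M^{(F)}\Bigr),
\]
where the components of $\eta$ are the projections. Thus $Z_\omega(M,X)$ is
the kernel of $M^{(X)}\to M^X$. For $X'\subset X$ we have
$Z_\kappa(M,X')\subset Z_\kappa(M,X)$. So the subobjects
$\Sigma(Z_\kappa(M,X))\subset M$ increase with the cardinality of $X$, and
are eventually constant. We denote their eventual value by
$\Lambda_\kappa(M)$. This is a subfunctor of the identity functor.

Let $\N_\kappa\subset\A$ be the full subcategory of objects $M$ with
$\Lambda_\kappa(M)=M$. Clearly $\N_\kappa\subset\N_\omega$. The objects of
$\N_\omega$ are called \emph{null}.

\begin{lem}\label{pigeonhole}
For every $M\in\A$ and every $\kappa$ there is an infinite cardinal $\rho$
with the following property. If $|X|\ge\rho$ and $u\colon M^{(X)}\to W$
annihilates $Z_\kappa(M,X)$, then some component $u\iota_x$ annihilates
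$\Lambda_\kappa(M)$.
\end{lem}

\begin{proof}
Choose an infinite set $X_0$ with
$\Lambda_\kappa(M)=\Sigma(Z_\kappa(M,X_0))$, and take
$\rho>|X_0|\cdot|\Hom_\A(M,W)|$. Then $u\iota_x$ has a constant value $f$
on some subset $X'\subset X$ of cardinality~$|X_0|$. The restriction of $u$
to $M^{(X')}$ is $f\Sigma$, and it annihilates $Z_\kappa(M,X')$.
\end{proof}

\begin{lem}\label{hereditary}
The subcategory $\N_\kappa$ is closed under subobjects, quotients, and
coproducts. It contains $\Lambda_\kappa(M)$ and $Z_\kappa(M,X)$ for all
$M\in\A$ and all sets~$X$.
\end{lem}

\begin{proof}
Closure under quotients and coproducts follows from functoriality. We claim
that $\Lambda_\kappa(L)=L\cap\Lambda_\kappa(M)$ for every subobject
$L\subset M$. Let $f\colon L\to W$ annihilate $\Lambda_\kappa(L)$. Since
coproducts are exact, the morphism
\[
 L^{(X)}/Z_\kappa(L,X)\longrightarrow M^{(X)}/Z_\kappa(M,X)
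\]
is monic. Hence $f\Sigma$ extends to a morphism $u\colon M^{(X)}\to W$
annihilating $Z_\kappa(M,X)$. All the components of $u$ extend~$f$. For
large $X$, one of them annihilates $\Lambda_\kappa(M)$ by
Lemma~\ref{pigeonhole}. So $f$ annihilates $L\cap\Lambda_\kappa(M)$, and the
claim follows. It implies that $\N_\kappa$ is closed under subobjects and
contains $\Lambda_\kappa(M)$.

Now put $M'=M^{(X)}$. The morphism
$\coprod_x\iota_x\colon M'\to(M')^{(X)}$ is a section of~$\Sigma$, and it
takes $Z_\kappa(M,X)$ into $Z_\kappa(M',X)$. Therefore
$Z_\kappa(M,X)\subset\Lambda_\kappa(M')$.
\end{proof}

In particular, $\N_\kappa$ is an abelian category whose kernels and colimits
are computed in~$\A$. Every $K_0\in\N_\kappa$ is the end of a sequence of
epimorphisms in $\N_\kappa$
\begin{equation}\label{tower}
 \cdots\longrightarrow K_2\longrightarrow K_1\longrightarrow K_0,
 \qquad K_{j+1}=Z_\kappa(K_j,X_j),
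\end{equation}
where the sets $X_j$ are large enough and the morphisms are restrictions
of~$\Sigma$.

\begin{lem}\label{chain}
For any increasing chain $(M_\alpha)_{\alpha<\theta}$ of subobjects of
$M\in\A$, the kernel $K$ of the morphism\/ $\colim M_\alpha\to M$ is null.
\end{lem}

\begin{proof}
Put $L=\colim M_\alpha$. Let $L\to L'$ be the pushout of the monomorphism
$\coprod_\alpha M_\alpha\to M^{(\theta)}$ along
$\coprod_\alpha M_\alpha\to L$. Then $L\to L'$ is monic, and there are
morphisms $e_\alpha\colon M\to L'$ extending the compositions
$M_\alpha\to L\to L'$.

Choose a strong limit cardinal $\lambda$ of cofinality $\theta$ which
exceeds $\theta$ and all the cardinals $|\Hom_\A(M_\alpha,W)|$. Consider the
tree of all sequences $t$ in $\lambda$ of length $\ell(t)<\theta$, ordered
by extension. It has $\lambda$ nodes, while its set of branches
$X=\lambda^\theta$ has cardinality~$2^\lambda$. Let $V$ be the colimit of
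the diagram $t\mapsto M_{\ell(t)}$ over this tree. Then
\begin{equation}\label{count}
 |\Hom_\A(V,W)|\le\lambda^\lambda=2^\lambda.
\end{equation}

Each branch $x\in X$ gives a morphism $j_x\colon L\to V$. We also define
$p_x\colon V\to L'$. At a node $t$ lying on $x$, it is the composition
$M_{\ell(t)}\to L\to L'$. At any other node $t$, it is the restriction of
$e_\alpha$, where $\alpha$ is the first coordinate at which $t$ and $x$
differ. These morphisms are compatible by the choice of~$e_\alpha$. The
composition $p_xj_x$ is the embedding $L\to L'$. For $y\ne x$, the
composition $p_xj_y$ factors through $L\to M$, and so annihilates~$K$.

Suppose that a nonzero morphism $f\colon K\to W$ annihilates
$\Lambda_\omega(K)$. Then $f\Sigma$ annihilates the kernel of
$K^{(X)}\to K^X\subset(L')^X$, so it factors through a morphism
$s\colon(L')^X\to W$. For a subset $S\subset X$, let
$p_S\colon V\to(L')^X$ have the components $p_x$ for $x\in S$, and zero
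otherwise. The restriction of $sp_Sj_y$ to $K$ is $f$ if $y\in S$, and zero
if $y\notin S$. Hence the $2^{2^\lambda}$ morphisms $sp_S$ are distinct,
contrary to~\eqref{count}. So $\Lambda_\omega(K)=K$.
\end{proof}

\begin{prop}\label{witness}
Let $M$ be a diagram in $\A$ over a directed poset $I$, and let $p\ge1$.
If $H_p(I,M)\ne0$, then $H_p(I,M)$ has a nonzero null subobject.
\end{prop}

\begin{proof}
Write $C_\bullet=C_\bullet(I,M)$, and let $B_i\subset C_{p-1}$ be the image
of $C_p(I_{\le i},M)$ under the differential. The complexes
$C_\bullet(I_{\le i},M)$ are exact in degree $p$, so
$\coker(C_{p+1}\to C_p)=\colim_IB_i$. Denote this object by~$L$. Then
$H_p(I,M)$ is the kernel $K$ of $L\to C_{p-1}$.

For a directed subset $J\subset I$, let $K_J$ be the kernel of
$\colim_JB_i\to C_{p-1}$. Choose $J$ of the least cardinality such that
$K_J\to K$ is nonzero. Then $J$ is infinite. By \cite[Lemma~1.6]{AR}, it is
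the union of a chain of directed subsets $J_\alpha$ of smaller cardinality,
and we may index the chain by an infinite regular cardinal.

Let $L_\alpha$ be the image of $\colim_{J_\alpha}B_i$ in~$L$. By minimality,
$L_\alpha\cap K=0$, so the $L_\alpha$ form a chain of subobjects
of~$C_{p-1}$. The kernel $K'$ of $\colim L_\alpha\to C_{p-1}$ is null by
Lemma~\ref{chain}. The nonzero morphism $K_J\to K$ factors through~$K'$, so
the image of $K'$ in $K$ is the required subobject.
\end{proof}

\section{Limit Operators}\label{limits-secn}

Our next goal is to show that exactness of $\kappa$-directed colimits passes
from $\B$ to the category of null objects. The first step uses the
finiteness of~$n$.

\begin{prop}\label{ghost}
If $\kappa$-directed colimits are exact in $\B$, then $\N_\kappa=0$.
\end{prop}

\begin{proof}
Let $K\in\A$. Representing $K$ by a complex over $\E$, we see that
$H^q_\B(K^{(X)})$ is the $\kappa$-directed colimit of the objects
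$H^q_\B(K^{(F)})$, \,$F\in\cP_\kappa(X)$. The morphism
\[
 H^q_\B(K^{(X)})\longrightarrow\prod\nolimits_F H^q_\B(K^{(F)})
\]
is monic on each of these objects, hence monic. It follows that the
embedding $Z_\kappa(K,X)\to K^{(X)}$ is annihilated by all the
functors~$H^q_\B$. So the same is true of the morphisms in the
sequence~\eqref{tower}, for any $K_0\in\N_\kappa$.

If $U\to V$ is annihilated by $H^q_\B$, then its composition with any
morphism into $U$ from an object of $\D^{\le q}(\B)$ factors through an
object of $\D^{\le q-1}(\B)$. Apply this $n+1$ times.
By~\eqref{amplitude}, the morphism $K_{n+1}\to K_0$ factors through an
object of $\D^{\le-1}(\B)$, and therefore vanishes. As it is an epimorphism
in $\A$, we get $K_0=0$.
\end{proof}

Let $I$ be a directed poset and $G\in\A$. A morphism $g\colon G\to W^I$ is
\emph{eventually zero} if there is $i\in I$ with $\pi_jg=0$ for all
$j\ge i$. A \emph{$G$-limit operator} on $I$ is a morphism
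$m\colon W^I\to W$ such that $m\Delta=\id_W$ and $mg=0$ for every eventually
zero $g\colon G\to W^I$.

\begin{lem}\label{operators}
If a $G$-limit operator on $I$ exists for every $G\in\N_\theta$, then
$I$-indexed colimits are exact in~$\N_\theta$.
\end{lem}

\begin{proof}
Let $(L_i)\subset(M_i)$ be diagrams in $\N_\theta$, with transition
morphisms $\mu_{ji}\colon M_i\to M_j$. It suffices to extend every
compatible family $h_i\colon L_i\to W$ to a compatible family on~$(M_i)$.
Let $m$ be a $G$-limit operator for $G=\coprod_i(L_i\oplus M_i)$. Choose
arbitrary extensions $h'_i\colon M_i\to W$ of~$h_i$. Let
$g_i\colon M_i\to W^I$ have the components $h'_j\mu_{ji}$ for $j\ge i$, and
zero for all other~$j$. The morphisms $g_k\mu_{ki}-g_i$ (for $k\ge i$) and
$g_i|_{L_i}-\Delta h_i$ are eventually zero. Hence the morphisms $mg_i$ are
compatible and extend the~$h_i$.
\end{proof}

Suppose that $\N_\kappa=0$. Then $Z_\kappa(W,X)=0$ by
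Lemma~\ref{hereditary}. So for every set $X$ there is a morphism
\begin{equation}\label{s}
 s\colon\Pi=\prod\nolimits_{F\in\cP_\kappa(X)}W^{(F)}\longrightarrow W
 \qquad\text{with}\quad s\eta=\Sigma.
\end{equation}
Let $x\in X$, and let $\varphi$ assign an element of $I$ to each
$F\in\cP_\kappa(X)$ containing~$x$. Define $r_{x,\varphi}\colon W^I\to\Pi$
to have the $F$-component $\iota_x\pi_{\varphi(F)}$ if $x\in F$, and zero
otherwise. Then $r_{x,\varphi}\Delta=\eta\iota_x$, whence
\begin{equation}\label{unit}
 s\,r_{x,\varphi}\,\Delta=\id_W.
\end{equation}
Our limit operators will all be of the form $sr_{x,\varphi}$. The set $X$ can
be chosen much larger than $G$, and this is why the size of $G$ has no effect
on~$\kappa$.

\begin{prop}\label{null-exact}
If\/ $\N_\kappa=0$, then $\kappa$-directed colimits are exact in~$\N_\omega$.
\end{prop}

\begin{proof}
Let $I$ be $\kappa$-directed and $G\in\N_\omega$. Let $\rho$ be the cardinal
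of Lemma~\ref{pigeonhole} for $G$ and~$\omega$. Take for $X$ a regular
cardinal $\lambda$ greater than $\rho$ and $|I|$, and choose $s$ as
in~\eqref{s}. A morphism $g\colon G\to\Pi$ is \emph{supported on} a set
$\cQ\subset\cP_\kappa(X)$ if its components outside of $\cQ$ vanish. Call
$\cQ$ \emph{negligible} if $sg=0$ for all such~$g$.

There is no family of $\rho$ pairwise disjoint nonnegligible sets~$\cQ_\xi$.
Otherwise, choose $g_\xi$ supported on $\cQ_\xi$ with $sg_\xi\ne0$. By
disjointness, there is a morphism $g\colon G^\rho\to\Pi$ with
$g\iota_\xi=g_\xi$. The composition of $sg$ with $G^{(\rho)}\to G^\rho$
annihilates $Z_\omega(G,\rho)$, and none of its components vanishes on
$G=\Lambda_\omega(G)$. This contradicts the choice of~$\rho$.

For $x,\gamma,\delta<\lambda$, let $\cQ(x,\gamma,\delta)$ consist of the sets
$F\in\cP_\kappa(X)$ which contain $x$ and do not meet the interval
$[\gamma,\delta)$. We claim that, for some $x$, every $\gamma$ admits a
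$\delta$ with $\cQ(x,\gamma,\delta)$ negligible. If not, choose for each $x$
an ordinal $\gamma(x)$ which admits no such~$\delta$. Since $\rho<\lambda$,
we can choose $x_\xi$, \,$\xi<\rho$, with $x_\xi\ge\gamma(x_\zeta)$ for all
$\zeta<\xi$, and then $\delta<\lambda$ above all the~$x_\xi$. The sets
$\cQ(x_\xi,\gamma(x_\xi),\delta)$ are nonnegligible and pairwise disjoint.
This is impossible, and the claim is proved.

Fix such an~$x$. Since $|I|<\lambda$, we can choose by recursion pairwise
disjoint intervals $[\gamma_i,\delta_i)$, \,$i\in I$, with all
$\cQ(x,\gamma_i,\delta_i)$ negligible. Each $F\in\cP_\kappa(X)$ meets fewer
than $\kappa$ of them. Let $\varphi(F)\in I$ be an upper bound for the
indices of those that it meets. If $g\colon G\to W^I$ satisfies $\pi_jg=0$
for all $j\ge i$, then $r_{x,\varphi}g$ is supported on
$\cQ(x,\gamma_i,\delta_i)$, so $sr_{x,\varphi}g=0$. By~\eqref{unit},
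$sr_{x,\varphi}$ is a $G$-limit operator, and Lemma~\ref{operators} applies.
\end{proof}

The same operators allow one to lower the cardinal by one step. This will be
needed only in Section~\ref{groth-secn}.

\begin{prop}\label{descent}
Let $\theta$ be an infinite regular cardinal. If\/ $\N_{\theta^+}=0$, then
$\N_\theta=0$.
\end{prop}

\begin{proof}
We first construct a $G$-limit operator on the chain $\theta$ for any
$G\in\N_\theta$. Let $\rho$ be the cardinal of Lemma~\ref{pigeonhole} for
$G$ and~$\theta$. Let $X$ be a regular cardinal greater than $\rho$ and
$\theta$, and choose $s$ as in~\eqref{s} with $\kappa=\theta^+$. For every
$F\in\cP_{\theta^+}(X)$ fix an injection $e_F\colon F\to\theta$. For
$x\in X$, put $r_x=r_{x,\varphi}$, where $\varphi(F)=e_F(x)$.

Suppose that no $sr_x$ is a $G$-limit operator. By~\eqref{unit}, there are
eventually zero morphisms $g_x\colon G\to W^\theta$ with $sr_xg_x\ne0$. We
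can find $\alpha<\theta$ and $X'\subset X$ of cardinality $\rho$ such that
$\pi_\beta g_x=0$ for all $x\in X'$ and $\beta\ge\alpha$. Let
$g\colon G^{(X')}\to\Pi$ be given by $g\iota_x=r_xg_x$. Its $F$-component
factors through the projection onto $G^{(F')}$, where
\[
 F'=\{x\in F\cap X'\mid e_F(x)<\alpha\}
\]
has cardinality less than~$\theta$. Thus $sg$ annihilates $Z_\theta(G,X')$
and has no zero component, contrary to the choice of~$\rho$.

By Lemma~\ref{operators}, colimits of $\theta$-indexed chains are exact
in~$\N_\theta$. So are $\theta^+$-directed colimits, by
Proposition~\ref{null-exact}. Now let $M\in\N_\theta$, and let $X$ be any
set. The morphism $M^{(F)}\to M^{(X)}/Z_\theta(M,X)$ is monic for all
$F\subset X$ with $|F|<\theta$. Passing to colimits of $\theta$-indexed
chains, we see that it is monic when $|F|=\theta$. Passing to a
$\theta^+$-directed colimit, we see that it is monic for $F=X$. Hence
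$Z_\theta(M,X)=0$, and $M=\Lambda_\theta(M)=0$.
\end{proof}

\section{Local Presentability of the Cotilting Heart}\label{main-secn}

This section contains the proof of the main theorem. Up to and including
that theorem, we assume that $\kappa$ is uncountable and that $\B$ is locally
$\kappa$-presentable. Then $\kappa$-directed colimits are exact in $\B$
\cite[Proposition~1.59]{AR}. By Propositions~\ref{ghost}
and~\ref{null-exact}, they are exact in $\N_\omega$ as well.

We will repeatedly use Kaplansky's closure argument. Suppose that a subset
$c(a,b)\in\cP_\kappa(\Omega)$ is assigned to every pair of elements $a,b$ of
a set~$\Omega$. Then every member of $\cP_\kappa(\Omega)$ is contained in a
member closed under~$c$, obtained in $\omega$ steps. The closed members form
a $\kappa$-directed poset.

\begin{lem}\label{projectives}
The category $\B$ has a generating set of $\kappa$-presentable projective
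objects.
\end{lem}

\begin{proof}
The object $T$ is the image of an idempotent endomorphism $e$ of a coproduct
$C=\coprod_{a\in\Omega}C_a$ of $\kappa$-presentable objects. Every index lies
in some $y\in\cP_\kappa(\Omega)$ such that $e$ preserves
$C(y)=\coprod_{a\in y}C_a$. The object $e(C(y))$ is a direct summand of
$C(y)$, so it is $\kappa$-presentable. Its embedding into $C$ splits and
factors through $T$, so it is projective. The sum of these subobjects is~$T$.
\end{proof}

Call a complex over $\B$ \emph{small} if it is bounded above and its terms
are $\kappa$-presentable projective objects. For a small complex $Y$ and
$q\in\Z$, the functor
\begin{equation}\label{small-B}
 M\longmapsto\Hom_\D(Y,M[q])=H^q\Hom_\B(Y,M)
\end{equation}
preserves $\kappa$-directed colimits in~$\B$.

By \eqref{amplitude} and Lemma~\ref{projectives}, any object of $\A$ is
represented by a complex $Y$ in degrees $\le n$ whose terms are given as
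coproducts of $\kappa$-presentable projective objects of~$\B$. We call $Y$ a
\emph{cellular} representative, and the chosen summands its \emph{cells}.
For a set $y$ of cells, $Y(y)$ denotes the graded direct summand spanned
by~$y$.

\begin{prop}\label{cover}
Every null object $K$ is the sum of the images of the morphisms
$H^0_\A(Y)\to K$ induced by morphisms $Y\to K$ in $\D$ with $Y$ small.
\end{prop}

\begin{proof}
Form the epimorphisms $K_n\to\dots\to K_0=K$ as in~\eqref{tower}, with
$K_{j+1}=Z_\omega(K_j,X_j)$. Choose cellular representatives $Y_j$ of $K_j$,
and morphisms of complexes $f_j\colon Y_{j+1}\to Y_j^{(X_j)}$ representing
the embeddings $K_{j+1}\to K_j^{(X_j)}$. For $x\in X_j$, the morphism
$\pi_xf_j$ vanishes in $\D$, so it has a null-homotopy~$h_{j,x}$.

Let $\Omega$ be the disjoint union of the sets $X_j$ and the sets of cells of
all the~$Y_j$. For $y\subset\Omega$, let $Y_j(y)$ be spanned by the cells of
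$Y_j$ belonging to~$y$. Let $J$ consist of the sets $y\in\cP_\kappa(\Omega)$
such that, for all~$j$,
\begin{itemize}
\item $Y_j(y)$ is a subcomplex of $Y_j$;
\item $f_j$ takes $Y_{j+1}(y)$ into $Y_j(y)^{(y\cap X_j)}$;
\item $h_{j,x}$ takes $Y_{j+1}(y)$ into $Y_j(y)$ for all $x\in y\cap X_j$.
\end{itemize}
The cells being $\kappa$-presentable, the closure argument shows that $J$ is
$\kappa$-directed and covers~$\Omega$. The complexes $Y_j(y)$, \,$y\in J$,
are small.

Let $M_j^q$ be the diagram $y\mapsto H^q_\A(Y_j(y))$ over~$J$. For $y\in J$,
all the components of $Y_{j+1}(y)\to Y_j(y)^{(y\cap X_j)}$ are
null-homotopic. As $H^q_\A$ preserves coproducts, the morphism
$M_{j+1}^q\to M_j^q$ induced by $\Sigma f_j$ factors through the subdiagram
$\Lambda_\omega(M_j^q)$. This is a $\kappa$-directed diagram in $\N_\omega$,
so its bar complex is exact in positive degrees. Therefore
\begin{equation}\label{zero-map}
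 H_p(J,M_{j+1}^q)\longrightarrow H_p(J,M_j^q)
 \quad\text{is zero for all $p\ge1$.}
\end{equation}

Consider the double complex with the terms $C_p(J,Y_j^q(-))$ in~$\A$. Here
$p\ge0$ and $q\le n$, so only finitely many terms have a given total degree
$q-p$. For fixed $q$, the augmented complex
$C_\bullet(J,Y_j^q(-))\to Y_j^q$ is contractible. Indeed, it is the
coproduct, over the cells $P$ of degree $q$, of the augmented simplicial
chain complexes of the directed posets $\{y\in J\mid P\in y\}$ with
coefficients in~$P$. Thus the total complex is quasi-isomorphic to~$Y_j$.

Filtering the total complex by $p$, we obtain a filtration
\[
 0=\Fil_{-1}K_j\subset\Fil_0K_j\subset\dots\subset\Fil_nK_j=K_j.
\]
The subobject $\Fil_0K_j$ is the sum of the images of the objects
$H^0_\A(Y_j(y))$. The spectral sequence of the double complex presents
$\Fil_pK_j/\Fil_{p-1}K_j$ as a subquotient of $H_p(J,M_j^p)$, compatibly with
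the morphisms induced by~$\Sigma f_j$. By~\eqref{zero-map}, the morphism
$K_{j+1}\to K_j$ takes $\Fil_p$ into $\Fil_{p-1}$ for all $p\ge1$. Hence the
epimorphism $K_n\to K_0$ has its image in $\Fil_0K_0$.
\end{proof}

\begin{prop}\label{exactness}
The colimits in $\A$ and in $\B$ of a $\kappa$-directed diagram in $\E$ agree
and belong to~$\E$. Furthermore, $\kappa$-directed colimits are exact
in~$\A$.
\end{prop}

\begin{proof}
Let $E=(E_i)_{i\in I}$ be a $\kappa$-directed diagram in $\E$, with the
colimit $M$ in~$\B$. Its bar complex is the same in $\A$ and in $\B$, and in
$\B$ it is a resolution of~$M$. So its homology in $\A$ is
$H_p(I,E)=H_\A^{-p}(M)$, which vanishes for $p>n$ by~\eqref{amplitude}.

Suppose that $H_p(I,E)\ne0$ for some $p\ge1$, and take the largest such~$p$.
Proposition~\ref{witness} gives a nonzero null subobject
$K\subset H_\A^{-p}(M)$. By the maximality of $p$, its embedding is induced
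by a morphism $K\to M[-p]$ in~$\D$. Let $Y\to K$ be a morphism from a small
complex. By~\eqref{small-B}, the composition $Y\to M[-p]$ factors through
some $E_i[-p]$. As $H^0_\A(E_i[-p])=0$, the morphism $H^0_\A(Y)\to K$ is
zero. This contradicts Proposition~\ref{cover}.

Thus $H_p(I,E)=0$ for all $p\ge1$. It follows that $M\in\A\cap\B=\E$, and
that $M=H_0(I,E)$ is the colimit of $E$ in~$\A$.

Any $I$-indexed diagram $L$ in $\A$ embeds into a diagram of injective
objects, for example $i\mapsto W^{\Hom_\A(L_i,W)}$. Hence it has a
coresolution $0\to L\to E^0\to\dots\to E^n\to0$ by diagrams in~$\E$. By
dimension shifting, $H_1(I,L)\cong H_{n+1}(I,E^n)=0$. So $I$-indexed colimits
are exact in~$\A$.
\end{proof}

\begin{cor}\label{small-A}
Let $Y$ be a small complex, and let $(L_i)$ be a $\kappa$-directed diagram of
complexes over $\A$ concentrated in a fixed finite range of degrees. Then the
natural map $\colim\Hom_\D(Y,L_i)\to\Hom_\D(Y,\colim L_i)$ is bijective.
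\end{cor}

\begin{proof}
For shifts of diagrams in $\E$, this follows from \eqref{small-B} and
Proposition~\ref{exactness}. Since $\kappa$-directed colimits are exact in
$\A$, the five lemma and the finite coresolutions above extend it to shifts
of diagrams in~$\A$. The general case follows by induction, using silly
truncations.
\end{proof}

We are ready to prove the main result of the paper. Recall that the
$\kappa$-pure monomorphisms in $\B$ are the $\kappa$-directed colimits of
split monomorphisms \cite[Proposition~2.30]{AR}. An object is
\emph{$\kappa$-pure-injective} if it is injective with respect to them.

\begin{thm}\label{main}
Let $\kappa$ be an uncountable regular cardinal, and let $\B$ be a locally
$\kappa$-presentable abelian category with a projective generator and an
$n$-cotilting object~$W$. Then the cotilting heart $\A$ is locally
$\kappa$-presentable. Moreover, the cotilting class is closed under
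$\kappa$-directed colimits in $\B$, and $W$ is $\kappa$-pure-injective
in~$\B$.
\end{thm}

\begin{proof}
The assertion about the cotilting class is contained in
Proposition~\ref{exactness}. The functor $H^0_\A\colon\B\to\A$ preserves
colimits, so by the same proposition it takes $\kappa$-pure monomorphisms to
monomorphisms. Since $\Hom_\B(-,W)=\Hom_\A(H^0_\A(-),W)$, the object $W$ is
$\kappa$-pure-injective.

If a small complex $Y$ belongs to $\D^{\le0}(\A)$, then
$\Hom_\A(H^0_\A(Y),L)=\Hom_\D(Y,L)$ for $L\in\A$. So $H^0_\A(Y)$ is
$\kappa$-presentable in $\A$ by Corollary~\ref{small-A}. Up to isomorphism,
such objects form a set. We show that every $M\in\A$ is a $\kappa$-directed
colimit of them.

Let $Y$ be a cellular representative of $M$, and let $J$ be the
$\kappa$-directed poset of all sets $y$ of fewer than $\kappa$ cells such
that $Y(y)$ is a subcomplex. Then $M=\colim_JH^0_\A(Y(y))$ by exactness. It
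suffices to prove that the sets $y$ with $Y(y)\in\D^{\le0}(\A)$ are cofinal
in~$J$.

The canonical truncations $\tau_{\ge1}Y(y)$, formed in $\A$, are concentrated
in the degrees from $1$ to~$n$. Their colimit $\tau_{\ge1}Y$ is acyclic. By
Corollary~\ref{small-A}, for every $y\in J$ there is $y'\supset y$ in $J$
such that $Y(y)\to\tau_{\ge1}Y(y')$ vanishes in~$\D$. Then
$H^q_\A(Y(y))\to H^q_\A(Y(y'))$ is zero for all $q\ge1$. Starting from any
$y_0\in J$, put $y_{k+1}=y_k'$ and $z=\bigcup_{k<\omega}y_k$. As $\kappa$ is
uncountable, $z\in J$. The telescope sequence
\[
 0\longrightarrow\coprod\nolimits_kY(y_k)
 \xrightarrow{\ \id-\mathrm{shift}\ }\coprod\nolimits_kY(y_k)
 \longrightarrow Y(z)\longrightarrow0
\]
is termwise split exact, and $\id-\mathrm{shift}$ induces the identity on
$H^q_\A$ for $q\ge1$. Hence $Y(z)\in\D^{\le0}(\A)$.
\end{proof}

\begin{cor}\label{bijection}
The tilting-cotilting correspondence restricts to a bijection, up to
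equivalence, between
\begin{enumerate}
\item[(a)] locally presentable abelian categories with an injective
cogenerator and an $n$-tilting object, and
\item[(b)] locally presentable abelian categories with a projective
generator and an $n$-cotilting object.
\end{enumerate}
\end{cor}

\begin{proof}
A locally presentable category is locally $\kappa$-presentable for some
uncountable regular~$\kappa$. So Theorem~\ref{main} leads from (b) to~(a).
The other direction is \cite[Corollary~9.2]{PS}.
\end{proof}

\section{Grothendieck Hearts and Pure-Injectivity}\label{groth-secn}

We return to an arbitrary corresponding pair $\A$, $\B$ and discuss when $\A$
is a Grothendieck category. As in \cite{CS,PS5}, an object $Q\in\B$ is called
\emph{pure-injective} if for every set $X$ there is a morphism
$s\colon Q^X\to Q$ with $s\iota_x=\id_Q$ for all $x\in X$. It is known
from~\cite{PS5} that $W$ is pure-injective if and only if directed colimits
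are exact in~$\A$. The point of the next theorem is condition~(3), which does
not mention~$W$.

\begin{thm}\label{criterion}
The following conditions are equivalent:
\begin{enumerate}
\item $\A$ is a Grothendieck category;
\item $W$ is pure-injective in $\B$;
\item every nonzero object of\/ $\D^{\mathsf b}(\B)$ has a nonzero morphism to
a shift of a pure-injective object of\/~$\B$;
\item $\N_\omega=0$.
\end{enumerate}
In particular, if one cotilting object of $\B$ is pure-injective, then all of
them are.
\end{thm}

\begin{proof}
(1)~$\Longrightarrow$~(2): the morphism $W^{(X)}\to W^X$ is monic in $\A$, so
$\Sigma$ extends along it. The power $W^X$ is the same in $\A$ and in~$\B$.

(2)~$\Longrightarrow$~(3): by the definition of a cotilting object, every
nonzero object of $\D(\B)$ has a nonzero morphism to a shift of~$W$.

(3)~$\Longrightarrow$~(4): let $Q\in\B$ be pure-injective. We show by
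induction on $q$ that $\Hom_\D(K,Q[q])=0$ for all $K\in\N_\omega$. For $q<-n$
this follows from~\eqref{amplitude}. Let $f\colon K\to Q[q]$ be a morphism.
Choose $X$ such that $\Sigma\colon Z_\omega(K,X)\to K$ is an epimorphism. Its
kernel $K'$ is null by Lemma~\ref{hereditary}. Products being exact in $\B$,
the object $Q^X[q]$ is a product in~$\D$. Let $g\colon K^{(X)}\to Q^X[q]$
have the components~$f\pi_x$, and let $s\colon Q^X\to Q$ be as in the
definition of pure-injectivity. Then $f\Sigma=s[q]\circ g$, and $g$ vanishes
on $Z_\omega(K,X)$. Hence $f$ factors through the connecting morphism
$K\to K'[1]$. By induction $\Hom_\D(K'[1],Q[q])=0$, so $f=0$.

(4)~$\Longrightarrow$~(1): directed colimits are exact in $\A$ by
Proposition~\ref{witness}. Every object of $\A$ embeds into an object of
$\E$, so it is a quotient of a subobject $L$ of some $T^{(X)}$. By exactness,
$L$ is the union of the subobjects $L\cap T^{(F)}$ with $F$ finite. Thus the
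subobjects of the finite powers of $T$ form a set of generators.
\end{proof}

\begin{thm}\label{aleph-m}
Suppose that $\aleph_m$-directed colimits are exact in $\B$ for some integer
$m\ge0$; for example, that $\B$ is locally $\aleph_m$-presentable. Then $\A$
is a Grothendieck category and $W$ is pure-injective in~$\B$.
\end{thm}

\begin{proof}
We have $\N_{\aleph_m}=0$ by Proposition~\ref{ghost}. Applying
Proposition~\ref{descent} $m$ times, we get $\N_\omega=0$. Now use
Theorem~\ref{criterion}.
\end{proof}

\section{Examples}

We first apply the results to contramodules, and then show the limits of
Theorem~\ref{main}. For contramodules and the contratensor product $\odot$,
see \cite[\S\S6.2 and~7.2]{PS}.

\begin{ex}
Let $\fR$ be a complete, separated topological ring in which open right
ideals form a base of neighborhoods of zero. Let $\B$ be the category of left
$\fR$-contramodules, and let $W\in\B$ be $n$-cotilting. If $\fR$ has a base
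of cardinality less than an uncountable regular cardinal $\kappa$, then $\B$
is locally $\kappa$-presentable \cite[\S6.2]{PS}, and hence so is~$\A$. If
$\fR$ has a base of cardinality less than $\aleph_\omega$, then $W$ is
pure-injective and $\A$ is a Grothendieck category, by Theorem~\ref{aleph-m}.
In particular, for a countable base, $\A$ is a locally $\aleph_1$-presentable
Grothendieck category.
\end{ex}

\begin{ex}
The bound on the base can be replaced by a form of Nakayama's lemma. Suppose
that for every nonzero left $\fR$-contramodule $\fC$ there is a discrete
right $\fR$-module $L$ with $L\odot_\fR\fC\ne0$. By adjunction, $\fC$ has a
nonzero morphism to the contramodule $\Hom_\Z(L,\Q/\Z)$. The latter is
pure-injective, because $\Q/\Z$ is pure-injective and the additive functor
$\Hom_\Z(L,-)$ preserves products. Applying this to the top cohomology of a
bounded complex, we obtain condition~(3) of Theorem~\ref{criterion}.

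The hypothesis holds for the dual algebra $\fR$ of any coalgebra over a
field. Indeed, a nonzero contramodule over a coalgebra has a nonzero quotient
which is a contramodule over a finite-dimensional subcoalgebra
\cite[Section~A.2]{Psemi}, and one can take for $L$ the dual algebra of this
subcoalgebra. So every $n$-cotilting contramodule over a coalgebra, of any
dimension, is pure-injective and has a Grothendieck heart.
\end{ex}

\begin{ex}\label{ex-omega}
The first assertion of Theorem~\ref{main} fails for $\kappa=\aleph_0$, as
follows from known results. Let $R$ be a valuation domain whose maximal ideal
satisfies $\fm=\fm^2\ne0$, and let $\B$ be the category of $R$-modules. The
modules whose torsion submodule is annihilated by $\fm$ form a $1$-cotilting
class $\E\ne\B$ (see~\cite{Ba2}). Every nonzero finitely presented module maps
onto $R/\fm\in\E$. So the torsion pair with the torsion-free class $\E$ is not
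generated by finitely presented modules. By \cite[Corollary~C]{PSV}, the
heart $\A$ is not locally finitely presentable.
\end{ex}

\begin{ex}\label{ex-converse}
In the passage from $\A$ to $\B$, the cardinal admits no bound. Let $\kappa$
be uncountable and regular, and let $R$ be a valuation domain whose value
group has cofinality~$\kappa$. Choose nonzero elements $r_\alpha\in R$,
\,$\alpha<\kappa$, with increasing and cofinal values. Let $\A$ be the
category of $R$-modules, and let $T$ be the Fuchs $1$-tilting module, whose
tilting class $\E$ consists of the divisible modules \cite[Example~13.4]{GT}.

Suppose that $\B$ is locally $\kappa$-presentable. By
Lemma~\ref{projectives}, there is a nonzero $P\in\E$ which is
$\kappa$-presentable in~$\B$. The quotient $M$ of $P$ by the span of a maximal
linearly independent subset is a nonzero divisible torsion module. Let
$M[r]$ denote the kernel of $r$ on~$M$. The modules $M/M[r_\alpha]$ form a
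$\kappa$-directed diagram in $\E$ whose colimit is zero in $\A$, and therefore
in $\B$ by Proposition~\ref{exactness}. So the projection
$P\to M/M[r_\alpha]$ vanishes for some~$\alpha$. This means that
$r_\alpha M=0$, which is impossible. Hence $\B$ is not locally
$\kappa$-presentable, although $\A$ is locally finitely presentable.
\end{ex}

\end{document}
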